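\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cs}{\mathsf c}
\newcommand{\sn}{\mathsf s}

\title[Space forms and the determinant of the Laplacian]
{The space forms that are critical\\ for the determinant of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a closed manifold of constant curvature and dimension at
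least three is critical for the determinant of the Laplacian, among
conformal metrics of the same volume, if and only if it is homogeneous.
In particular, the extremal property of hyperbolic surfaces found by
Osgood, Phillips and Sarnak fails on every closed hyperbolic manifold of
higher dimension, already to first order.
\end{abstract}
\maketitle

\section{The statement}
We determine which metrics of constant curvature are critical for the
determinant of the Laplacian in their conformal class. Let $(M,g)$ be a
closed connected Riemannian manifold of dimension $n$. Write
$0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of the
nonnegative Laplacian $\Delta$ on functions, and $\phi_j$ for a real
orthonormal eigenbasis. The local and global zeta functions
\[
 \zeta(s,x)=\sum_{j\ge1}\lambda_j^{-s}\phi_j(x)^2,\qquad
 \zeta(s)=\int_M\zeta(s,x)\,d\vol,\qquad \re s>n/2,
\]
continue meromorphically to $\C$ and are regular at zero. The determinant
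of Ray and Singer~\cite{RS} is $\det\Delta=e^{-\zeta'(0)}$.
For a smooth real function $f$ of mean zero, set
\begin{equation}\label{variation}
 \mathcal D(f)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}
       \log\det\Delta_{e^{2\varepsilon f}g}.
\end{equation}
Rescaling these metrics to the volume of $g$ changes them by a factor
$1+O(\varepsilon^2)$, so it does not affect $\mathcal D(f)$.
We call $g$ \emph{conformally critical} if $\mathcal D(f)=0$ for every
such $f$. The \emph{mass} $m(x)$ is the constant term in the Laurent
expansion of $\zeta(s,x)$ at $s=1$. It is a regularized value of the
Green function on the diagonal.

Osgood--Phillips--Sarnak~\cite{OPS} proved that on a closed surface the
metric of constant curvature maximizes the determinant among conformal
metrics of the same area. This raises the question whether the determinant
also selects hyperbolic metrics, or other metrics of constant curvature,
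in higher dimensions. We say that $M$ is \emph{homogeneous} if its
isometry group acts transitively. The answer is as follows.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed connected manifold of constant sectional curvature
and dimension $n\ge3$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] The metric $g$ is conformally critical.
\item[(ii)] The mass $m$ is constant.
\item[(iii)] The manifold $(M,g)$ is homogeneous.
\end{enumerate}
If they fail, then $\mathcal D(\phi_j)\ne0$ for infinitely many $j$.
They fail for every closed hyperbolic manifold of dimension $n\ge3$.
\end{theorem}

Thus a hyperbolic metric in dimension at least three is never a local
maximum or a local minimum of the determinant among conformal metrics of
the same volume. The only conformally critical flat manifolds in these
dimensions are the tori. A round lens space $L(p;q)$ is conformally
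critical exactly when $q\equiv\pm1\pmod p$.

Richardson~\cite{Ri} computed the first and second conformal variations
in dimension three. He showed that criticality amounts to constancy of
the mass, and that the round three-sphere is a local maximum in its
conformal class. Okikiolu~\cite{Ok} developed the variational theory for
arbitrary deformations in all odd dimensions. The equivalence of (i) and
(ii) comes from these works, and (iii) implies (ii) by invariance. The new
implication is that (ii) forces (iii). We are not aware of an earlier proof
of it, even for hyperbolic three-manifolds.

The restriction of the determinant to flat tori was studied by
Chiu~\cite{Ch} and by Sarnak--Str\"ombergsson~\cite{SS}.
El Soufi--Ilias~\cite{EI} considered metrics that are critical for the heat
trace at every time. That condition can be tested by small-time
asymptotics. The mass integrates over all times and is a single nonlocal
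function, so this test is not available for it. The problem also differs
from the one for conformally covariant operators, where the conformal
variation of the determinant is local~\cite{BO}.

Our proof continues the mass holomorphically along a geodesic. At a
certain imaginary time the complexified point becomes null separated from
some of its images under deck transformations. We show that, at the first
such time, all singular terms in the sum over images have the same sign.
The mass therefore blows up there and cannot be constant. For a hyperbolic
manifold, this time $\tau_*$ is given by
\begin{equation}\label{hyperbolicradius}
 \sin^2\tau_*=\min_\gamma
   \frac{\cosh\ell_\gamma-1}{\cosh\ell_\gamma-\cos\theta_\gamma}.
\end{equation}
Here $\gamma$ runs over all closed geodesics, including iterates,
$\ell_\gamma$ is the length, and $\theta_\gamma\in[0,\pi]$ is the largest
rotation angle of the holonomy.

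Holomorphic continuation as a tool on hyperbolic manifolds goes back to
Sarnak~\cite{Sa} and Bernstein--Reznikov~\cite{BR}. Our complex geodesics
lie in the domain of Akhiezer--Gindikin~\cite{AG}, to which the heat kernel
is known to extend~\cite{KOS}. Singularities of an image sum at null
separation are familiar in Lorentzian quantum field theory, where they form
the polarized hypersurfaces of Kim--Thorne~\cite{KT}. The continuation
results that we need are proved directly below.

The result is limited to constant curvature and to the first variation.
We do not treat other locally symmetric spaces, and we do not identify the
extremal metrics in a hyperbolic conformal class.

Section~\ref{sec:geometry} finds the geodesic and the time $\tau_*$.
Section~\ref{sec:mass} continues the mass up to that time and proves the
theorem. Appendix~\ref{app:inputs} contains the variation formula and the
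heat kernel estimates.

\textbf{AI statement.}
This paper was written by an AI system. The proofs have not been checked
by a human or by a proof assistant. The descriptions of earlier work and
the bibliographic details have not been compared with the originals.

\section{Complex geodesics and the first null separation}\label{sec:geometry}
Scaling the metric does not affect the assertions of
Theorem~\ref{main}, so we assume that the curvature is
$\kappa\in\{1,0,-1\}$. Write $M=\Lambda\backslash X$, where $X$ is simply
connected and $\Lambda$ is the group of deck transformations.
We use the models
\[
 X=S^n\subset\R^{n+1},\qquad X=\R^n,\qquad
 X=\{x\in\R^{n+1}:\langle x,x\rangle=-1,\ x_0>0\}.
\]
The form $\langle\cdot,\cdot\rangle$ is Euclidean in the first two cases
and equals $-x_0y_0+\sum_{j\ge1}x_jy_j$ in the third. We extend it complex
bilinearly. The complexified model $X_\C$ is $\C^n$ for $\kappa=0$, and
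is the quadric $\langle z,z\rangle=\kappa$ otherwise. Define
\[
 \sigma(z,z')=\tfrac12\langle z-z',z-z'\rangle,\qquad
 u_\gamma(z)=\sigma(z,\gamma z)\quad(\gamma\in\Lambda).
\]
For real points at distance $d$, the function $\sigma$ equals
$1-\cos d$, $d^2/2$, or $\cosh d-1$, respectively.

A unit tangent vector $(x,v)$ of $X$ defines the complex geodesic
\[
 z(w)=\cos w\,x+\sin w\,v,\qquad z(w)=x+wv,\qquad
 z(w)=\cosh w\,x+\sinh w\,v
\]
in the three cases, with $w\in\C$. For real $r$, let $(x_r,v_r)$ be its
position and velocity at time $r$. The addition formulas give
\begin{equation}\label{geodesic}
 z(r+i\tau)=\cs(\tau)\,x_r+i\,\sn(\tau)\,v_r,
\end{equation}
where
\[
 \begin{array}{c|ccc}
 \kappa&\cs(\tau)&\sn(\tau)&T\\ \hline
 1&\cosh\tau&\sinh\tau&\infty\\
 0&1&\tau&\infty\\
 -1&\cos\tau&\sin\tau&\pi/2.
 \end{array}
\]
We work in the strip $|\im w|<T$. There $\cs$ is positive and $\sn$ is
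strictly increasing.

Every $\gamma\ne1$ acts without fixed points. Let $\ell=\ell_\gamma>0$ be
its minimal displacement. If $\kappa=1$, put $O=\gamma$. If $\kappa=0$,
choose the origin so that $\gamma x=Ox+b$, with $Ob=b$ and $|b|=\ell$.
If $\kappa=-1$, then $\gamma$ is loxodromic because $M$ is closed. In
suitable Lorentz coordinates it is the boost of length $\ell$ in
$(x_0,x_1)$, together with an orthogonal map $O$ of $(x_2,\dots,x_n)$.
In each case choose orthonormal coordinates $z_j$ on the space where $O$
acts that diagonalize $\frac12(O+O^{-1})$. Denote the eigenvalues by
$\cos\theta_j$, with $\theta_j\in[0,\pi]$.

We have $u_\gamma(z)=\kappa-\langle z,\gamma z\rangle$ when
$\kappa=\pm1$. Using the equation of $X_\C$ in these cases, and
$(O-1)z\perp b$ in the flat case, we obtain
\begin{equation}\label{normalform}
 u_\gamma(z)=c_\gamma+A_\gamma(z,z),\qquad
 A_\gamma(z,z')=\sum_ja_jz_jz'_j,
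\end{equation}
with
\[
 \begin{array}{c|cc}
 \kappa&c_\gamma&a_j\\ \hline
 1&1-\cos\ell&\cos\ell-\cos\theta_j\\
 0&\ell^2/2&1-\cos\theta_j\\
 -1&\cosh\ell-1&\cosh\ell-\cos\theta_j.
 \end{array}
\]
For $\kappa=-1$ the sum runs over $2\le j\le n$. For $\kappa=1$ we have
$\ell=\min_j\theta_j$. Hence $c_\gamma>0$ and $a_j\ge0$ in all cases.
Set $a_\gamma=\max_ja_j$. The numbers $c_\gamma$ and $a_\gamma$ depend
only on the conjugacy class of $\gamma$.

\begin{lemma}\label{lem:minimum}
Suppose that $n\ge3$, and that either $\kappa=-1$ or $M$ is not
homogeneous. Then $a_\gamma>0$ for some $\gamma\ne1$, and there is
$\tau_*\in(0,T)$ such that
\begin{equation}\label{taustar}
 \sn(\tau_*)^2=\min\{c_\gamma/a_\gamma:\gamma\ne1,\ a_\gamma>0\}.
\end{equation}
In particular, this minimum is attained.
\end{lemma}
\begin{proof}
We use Wolf's theorem~\cite{Wo}: a complete connected locally symmetric
space is homogeneous if and only if every deck transformation of its
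universal cover has constant displacement. If $a_\gamma=0$, then $\gamma$
has constant displacement by~\eqref{normalform}. Thus, for $\kappa\ge0$,
some $a_\gamma$ is positive. For $\kappa=1$ the group is finite and the
lemma follows.

For $\kappa\le0$, only finitely many conjugacy classes have
$\ell_\gamma\le L$, for any given $L$. Indeed, after conjugation the minimal
displacement is attained in a fixed compact fundamental domain, and the
action is properly discontinuous. For $\kappa=0$ we have
$c_\gamma/a_\gamma\ge\ell_\gamma^2/4$, so the minimum is attained.

Let $\kappa=-1$. Then $a_\gamma\ge c_\gamma>0$, with equality exactly when
$O=1$. We claim that $O\ne1$ for some element of $\Lambda$.
Otherwise, for each $\gamma\ne1$, the image of $\gamma-1$ is the Lorentz
plane $P_\gamma$ spanned by its axis, and the kernel is $P_\gamma^\perp$.
The endpoint pairs of the axes are dense in
$\partial X\times\partial X$, because periodic orbits of the geodesic flow
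of $M$ are dense. Since $n+1\ge4$, we can therefore find $\gamma,\delta$
with $P_\gamma\cap P_\delta=0$. If $\gamma\delta y=y$, then
\[
 (\delta-1)y=(\gamma^{-1}-1)y\in P_\gamma\cap P_\delta=0.
\]
Hence $\ker(\gamma\delta-1)=P_\gamma^\perp\cap P_\delta^\perp$, which has
codimension four. This contradicts the assumption for $\gamma\delta$ and
proves the claim.

The infimum in~\eqref{taustar} is thus less than one. On the other hand,
\[
 \frac{c_\gamma}{a_\gamma}\ge\frac{\cosh\ell_\gamma-1}{\cosh\ell_\gamma+1}
 \longrightarrow1\qquad(\ell_\gamma\to\infty).
\]
So the infimum is attained, and it equals $\sin^2\tau_*$ for some
$\tau_*\in(0,\pi/2)$.
\end{proof}

For $\kappa=-1$, formula~\eqref{taustar} is~\eqref{hyperbolicradius}.
The next lemma bounds the real values that $u_\gamma$ takes on a complex
geodesic. Its equality case is what excludes cancellation later.

\begin{lemma}\label{lem:real}
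Let $\gamma\ne1$, let $z$ be any complex geodesic, and let $0<|\tau|<T$.
If $u_\gamma(z(i\tau))$ is real, then
\begin{equation}\label{realbound}
 u_\gamma(z(i\tau))\ge c_\gamma-a_\gamma\sn(\tau)^2.
\end{equation}
If equality holds, then
$u_\gamma(z(i\tau'))=c_\gamma-a_\gamma\sn(\tau')^2$ for every real $\tau'$.
\end{lemma}
\begin{proof}
We suppress the index $\gamma$. Equations \eqref{geodesic} and
\eqref{normalform} give
\begin{equation}\label{expansion}
 u(z(i\tau))=c+\cs(\tau)^2A(x,x)-\sn(\tau)^2A(v,v)
       +2i\,\cs(\tau)\sn(\tau)A(x,v).
\end{equation}
Since this value is real, $A(x,v)=0$. We claim that
\begin{equation}\label{Avv}
 A(v,v)\le a.
\end{equation}
For $\kappa\ge0$ this is immediate, as $v$ is a Euclidean unit vector.

For $\kappa=-1$, write $x=(\hat x,x')$ and $v=(\hat v,v')$. The hatted
parts lie in the Lorentz plane of the boost and the primed parts in its
Euclidean complement. The equations of the unit tangent bundle read
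\[
 \langle\hat x,\hat x\rangle=-1-|x'|^2,\qquad
 \langle\hat v,\hat v\rangle=1-|v'|^2,\qquad
 \langle\hat x,\hat v\rangle=-x'\cdot v'.
\]
Two vectors in a Lorentz plane have nonpositive Gram determinant.
Therefore
\begin{equation}\label{Gram}
 |v'|^2\le1+\frac{(x'\cdot v')^2}{1+|x'|^2}.
\end{equation}
Define the bilinear form $B(y',y'')=\sum_j(a-a_j)y'_jy''_j$. It satisfies
$0\le B(y',y')\le a|y'|^2$. The condition $A(x,v)=0$ says that
$a\,x'\cdot v'=B(x',v')$. By the Cauchy--Schwarz inequality for $B$,
\[
 a^2(x'\cdot v')^2\le B(x',x')B(v',v')\le a|x'|^2B(v',v').
\]
Since $a>0$, inserting this in~\eqref{Gram} gives
\[
 A(v,v)=a|v'|^2-B(v',v')
 \le a+\frac{|x'|^2}{1+|x'|^2}B(v',v')-B(v',v')\le a.
\]
This proves~\eqref{Avv}.

Now~\eqref{realbound} follows from~\eqref{expansion} and $A(x,x)\ge0$.
Equality forces $A(x,x)=0$ and $A(v,v)=a$. Together with $A(x,v)=0$, these
conditions do not involve $\tau$. The last assertion therefore follows from
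\eqref{expansion} at $\tau'$.
\end{proof}

\begin{proposition}\label{prop:first}
Under the assumptions of Lemma~\ref{lem:minimum}, every complex geodesic
satisfies
\begin{equation}\label{slit}
 u_\gamma(z(w))\notin(-\infty,0]
 \qquad(\gamma\ne1,\ |\im w|<\tau_*).
\end{equation}
There is a complex geodesic for which the set
\[
 \Lambda_*=\{\gamma\ne1:u_\gamma(z(i\tau_*))\in(-\infty,0]\}
\]
is nonempty. Every $\gamma\in\Lambda_*$ has $a_\gamma>0$ and
\begin{equation}\label{samesign}
 u_\gamma(z(i\tau))=a_\gamma\bigl(\sn(\tau_*)^2-\sn(\tau)^2\bigr)
 \qquad(0\le\tau\le\tau_*).
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{taustar}, we have $c_\gamma-a_\gamma\sn(\tau)^2>0$ for
$|\tau|<\tau_*$ and every $\gamma\ne1$. For $w=r+i\tau$ with $\tau\ne0$,
apply Lemma~\ref{lem:real} to the geodesic through $(x_r,v_r)$.
For real $w$, use $u_\gamma\ge c_\gamma>0$. This proves~\eqref{slit}.

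Let $\gamma_0$ attain the minimum in~\eqref{taustar}. In its normal form,
choose $x\in X$ with $A_{\gamma_0}(x,x)=0$. We may take a coordinate vector
with $\theta_j=\ell$ for $\kappa=1$, the origin for $\kappa=0$, and
$(1,0,\dots,0)$ for $\kappa=-1$. Let $v$ be a coordinate vector with
$a_j=a_{\gamma_0}$. Then $v$ is a unit tangent vector at $x$, and
\eqref{expansion} gives $u_{\gamma_0}(z(i\tau_*))=0$. Thus
$\gamma_0\in\Lambda_*$.

For any $\gamma\in\Lambda_*$, Lemma~\ref{lem:real} and~\eqref{taustar} give
\[
 0\ge u_\gamma(z(i\tau_*))\ge c_\gamma-a_\gamma\sn(\tau_*)^2\ge0.
\]
All three inequalities are equalities. In particular,
$a_\gamma\sn(\tau_*)^2=c_\gamma>0$. The equality case of
Lemma~\ref{lem:real} now yields~\eqref{samesign}.
\end{proof}

\section{The image sum and the singularity of the mass}\label{sec:mass}
The heat kernel of $X$ depends only on distance, so we write it as
$p_t(\sigma(x,y))$. The heat kernel of $M$, lifted to $X$, is
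\[
 K_t(x,y)=\sum_{\gamma\in\Lambda}p_t(\sigma(x,\gamma y)).
\]
Let $V=\vol(M)$. Let $G$ be the bounded operator on $L^2(M)$ that vanishes
on constants and inverts $\Delta$ on their orthogonal complement. Set
\[
 F(u)=\int_0^1p_t(u)\,dt,\qquad k_x=K_{1/2}(x,\cdot)\in L^2(M).
\]
Splitting the Mellin transform of $K_t(x,x)-1/V$ at $t=1$ gives
\begin{equation}\label{Mellin}
 \Gamma(s)\zeta(s,x)=\int_0^1t^{s-1}\Bigl(p_t(0)-\frac1V\Bigr)dt+H(s,x),
\end{equation}
where
\[
 H(s,x)=\int_0^1t^{s-1}\sum_{\gamma\ne1}p_t(u_\gamma(x))\,dt
       +\int_1^\infty t^{s-1}\Bigl(K_t(x,x)-\frac1V\Bigr)dt.
\]
The first term in~\eqref{Mellin} continues meromorphically and does not
depend on $x$. The function $H$ is entire in $s$, since the sum over
$\gamma\ne1$ is $O(e^{-c/t})$ as $t\to0$ and $K_t-1/V$ decays
exponentially as $t\to\infty$. Now $1/\Gamma$ vanishes at zero and equals
one at one. Hence $\zeta(0,x)$ and $m(x)-H(1,x)$ are independent of $x$.
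Moreover,
\[
 \int_1^\infty\Bigl(K_t(x,x)-\frac1V\Bigr)dt
 =\sum_{j\ge1}\frac{e^{-\lambda_j}}{\lambda_j}\phi_j(x)^2
 =\int_Mk_x\,Gk_x\,d\vol.
\]
We obtain, with a constant $m_0$,
\begin{equation}\label{massformula}
 m(x)=m_0+\sum_{\gamma\ne1}F(u_\gamma(x))+\int_Mk_x\,Gk_x\,d\vol.
\end{equation}

The following properties of $p_t$ and $F$ are verified in
Appendix~\ref{app:inputs}.
\begin{enumerate}
\item[(K1)] For $t>0$, the function $p_t$ is entire if $\kappa\ge0$. It
extends holomorphically to $\C\setminus(-\infty,-2]$ if $\kappa=-1$.
\item[(K2)] The function $F$ extends holomorphically to
$\C\setminus(-\infty,0]$, and $F(u)\to+\infty$ as $u\downarrow0$ through
real values.
\item[(K3)] If $\kappa=0$, then
$|p_{1/2}(u)|+|F(u)|\le Ce^{-(\re u)/4}$ for $\re u\ge1$.
If $\kappa=-1$, then for every $N$ and $\eta>0$ we have
$|p_{1/2}(u)|+|F(u)|=O(|u|^{-N})$ as $|u|\to\infty$ with
$|\arg u|\le\pi-\eta$.
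\end{enumerate}

\begin{lemma}\label{lem:tail}
Let $Z\subset X_\C$ be a compact set of points of the form
\eqref{geodesic} with $|\tau|<T$. There is a finite set
$\Lambda_Z\subset\Lambda$ such that
$\sigma(z,\gamma z')\notin(-\infty,0]$ for all $z,z'\in Z$ and
$\gamma\notin\Lambda_Z$, and
\[
 \sum_{\gamma\notin\Lambda_Z}\ \sup_{z,z'\in Z}
 \bigl(|p_{1/2}(\sigma(z,\gamma z'))|+|F(\sigma(z,\gamma z'))|\bigr)<\infty.
\]
\end{lemma}
\begin{proof}
For $\kappa=1$, take $\Lambda_Z=\Lambda$. For $\kappa\le0$, fix a base
point $o$ and set $d_\gamma=d(o,\gamma o)$. By volume comparison, at most
$Ce^{nR}$ elements satisfy $d_\gamma\le R$. If $\kappa=0$, then
$\re\sigma(z,\gamma z')\ge d_\gamma^2/4$ on $Z\times Z$ for all but
finitely many $\gamma$, and (K3) applies.

Let $\kappa=-1$ and $o=(1,0,\dots,0)$. Write $\gamma$ as a boost of length
$d_\gamma$ composed on both sides with orthogonal maps fixing $o$.
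Uniformly on $Z\times Z$, this gives
\[
 \sigma(z,\gamma z')=\tfrac12e^{d_\gamma}
   \langle z,\xi_\gamma\rangle\langle z',\xi'_\gamma\rangle+O(1).
\]
Here $\xi_\gamma,\xi'_\gamma$ belong to the compact set of null vectors
$\xi=(1,\omega)$ with $|\omega|=1$. By~\eqref{geodesic},
\[
 \re\bigl(-\langle z,\xi\rangle\bigr)=-\cos\tau\,\langle x_r,\xi\rangle>0.
\]
Thus the numbers $-\langle z,\xi\rangle$ range over a compact subset of the
open right half-plane. A product of two of them has modulus bounded below
and argument bounded away from $\pm\pi$. Consequently, for some
$c,\eta>0$ and all but finitely many $\gamma$,
\[
 |\sigma(z,\gamma z')|\ge ce^{d_\gamma},\qquad
 |\arg\sigma(z,\gamma z')|\le\pi-\eta.
\]
Property (K3) with $N>n$ gives the convergence.
\end{proof}

\begin{lemma}\label{lem:smooth}
Along any complex geodesic, $r\mapsto k_{z(r)}$ extends to a holomorphic
map from the strip $|\im w|<T$ to $L^2(M)$. The last term in
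\eqref{massformula} and each eigenfunction $\phi_j$ extend holomorphically
to the same strip.
\end{lemma}
\begin{proof}
For $y$ in a compact fundamental domain, define
\[
 k_{z(w)}(y)=\sum_{\gamma\in\Lambda}p_{1/2}(\sigma(z(w),\gamma y)).
\]
If $\kappa=-1$ and $w=r+i\tau$, then
$\re\sigma(z(w),\gamma y)=\cos\tau\cosh d(x_r,\gamma y)-1>-1$.
By (K1), every term is therefore holomorphic in $w$ and jointly continuous
in $(w,y)$, for all three values of $\kappa$. Lemma~\ref{lem:tail} shows
that the series converges uniformly in $y$ and locally uniformly in $w$.
This proves the first assertion. The remaining extensions are
\[
 \int_Mk_{z(w)}\,Gk_{z(w)}\,d\vol
 \qquad\text{and}\qquad
 e^{\lambda_j/2}\int_Mk_{z(w)}\,\phi_j\,d\vol,
\]
with no complex conjugation in either integral.
\end{proof}

\begin{proposition}\label{prop:blowup}
Under the assumptions of Lemma~\ref{lem:minimum}, let $z$ be the geodesic
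of Proposition~\ref{prop:first} with $\Lambda_*\ne\varnothing$. Then
$r\mapsto m(z(r))$ extends to a holomorphic function $\mu$ on
$|\im w|<\tau_*$, and
\begin{equation}\label{blowup}
 \re\mu(i\tau)\longrightarrow+\infty\qquad(\tau\uparrow\tau_*).
\end{equation}
\end{proposition}
\begin{proof}
Define $\mu(w)$ by substituting $z(w)$ for $x$ in~\eqref{massformula}.
By~\eqref{slit} and (K2), each term $F(u_\gamma(z(w)))$ is holomorphic for
$|\im w|<\tau_*$. Their sum converges locally uniformly by
Lemma~\ref{lem:tail}. The last term is holomorphic by
Lemma~\ref{lem:smooth}.

Now take $Z=\{z(i\tau):0\le\tau\le\tau_*\}$. This is allowed in
Lemma~\ref{lem:tail} because $\tau_*<T$. That lemma shows that
$\Lambda_*\subset\Lambda_Z$, so $\Lambda_*$ is finite. It also shows that
the sum over $\gamma\notin\Lambda_Z$ is bounded on $Z$.
If $\gamma\in\Lambda_Z\setminus\Lambda_*$ and $\gamma\ne1$, then
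$u_\gamma(Z)$ is a compact subset of $\C\setminus(-\infty,0]$. The
corresponding term is therefore bounded as well. So is the last term in
\eqref{massformula}, by Lemma~\ref{lem:smooth}. Using~\eqref{samesign}, we
conclude that
\[
 \mu(i\tau)=\sum_{\gamma\in\Lambda_*}
   F\bigl(a_\gamma(\sn(\tau_*)^2-\sn(\tau)^2)\bigr)+O(1)
 \qquad(0\le\tau<\tau_*).
\]
In every summand the argument of $F$ is real and decreases to zero as
$\tau\uparrow\tau_*$. Each summand tends to $+\infty$ by (K2), and there
is at least one. This proves~\eqref{blowup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw after~\eqref{Mellin} that $\zeta(0,x)$ is constant. For $f$ of mean
zero, the variation formula~\eqref{app:variation} therefore reduces to
\begin{equation}\label{gradient}
 \mathcal D(f)=-\frac{n-2}2\int_Mm\,\Delta f\,d\vol.
\end{equation}
In particular,
\begin{equation}\label{coefficients}
 \mathcal D(\phi_j)=-\frac{n-2}2\,\lambda_j\int_Mm\,\phi_j\,d\vol
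 \qquad(j\ge1).
\end{equation}
Since $n\ge3$, conditions (i) and (ii) are equivalent. The mass is
invariant under isometries, so (iii) implies (ii).

Suppose that $M$ is not homogeneous, or that $\kappa=-1$. Assume that
$\mathcal D(\phi_j)\ne0$ for only finitely many $j$. By
\eqref{coefficients}, the mass is then a finite linear combination of
eigenfunctions. By Lemma~\ref{lem:smooth}, its restriction to the geodesic
of Proposition~\ref{prop:blowup} extends holomorphically to
$|\im w|<T$. This extension agrees with $\mu$ on $|\im w|<\tau_*$, by the
identity theorem. Since $\tau_*<T$, it follows that $\mu(i\tau)$ stays
bounded as $\tau\uparrow\tau_*$. This contradicts~\eqref{blowup}.

Hence $\mathcal D(\phi_j)\ne0$ for infinitely many $j$. This shows that
(i) implies (iii), and it proves the last two assertions.
\end{proof}

\appendix
\section{Variational and heat kernel inputs}\label{app:inputs}

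\paragraph{The first variation.}
We include the computation of~\cite{Ri,Ok}, in a form that also covers
even dimensions. Here $(M,g)$ is any closed connected Riemannian manifold.
For $g_\varepsilon=e^{2\varepsilon f}g$,
\[
 \Delta_{g_\varepsilon}h
 =e^{-2\varepsilon f}\bigl(\Delta h-(n-2)\varepsilon\,g(\nabla f,\nabla h)\bigr).
\]
A dot denotes the derivative at $\varepsilon=0$. Integration by parts gives
\[
 \int_M\phi_j\,\dot\Delta\phi_j\,d\vol
 =-2\lambda_j\int_Mf\phi_j^2\,d\vol
  -\frac{n-2}2\int_M(\Delta f)\phi_j^2\,d\vol.
\]
The kernel of $\Delta_{g_\varepsilon}$ consists of the constants for every
$\varepsilon$. For large $\re s$, the usual variation formula for the zeta
function~\cite{RS} thus yields
\[
 \begin{aligned}
 \dot\zeta(s)
 &=-s\sum_{j\ge1}\lambda_j^{-s-1}\int_M\phi_j\,\dot\Delta\phi_j\,d\vol\\
 &=2s\int_Mf(x)\zeta(s,x)\,d\vol
   +\frac{n-2}2\,s\int_M\Delta f(x)\,\zeta(s+1,x)\,d\vol.
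 \end{aligned}
\]
The small-time heat expansion depends smoothly on the metric. Hence the
$\varepsilon$-derivative commutes with meromorphic continuation, and the
last identity holds near $s=0$. The function $\zeta(s+1,x)$ has at most a
simple pole there, with constant term $m(x)$. Differentiating at $s=0$
gives
\begin{equation}\label{app:variation}
 \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log\det\Delta_{g_\varepsilon}
 =-2\int_Mf(x)\zeta(0,x)\,d\vol-\frac{n-2}2\int_Mm\,\Delta f\,d\vol.
\end{equation}

\paragraph{Continuation of the heat kernel.}
For $\kappa=0$ we have $p_t(u)=(4\pi t)^{-n/2}e^{-u/(2t)}$.
For $\kappa=1$, the kernel is the series of Gegenbauer polynomials
\[
 p_t(u)=\frac1{\vol(S^n)}\sum_{k\ge0}\frac{2k+n-1}{n-1}\,
        e^{-tk(k+n-1)}C_k^{(n-1)/2}(1-u).
\]
On a compact subset of $\C$ these polynomials grow at most exponentially
in $k$, so the sum is entire.

For $\kappa=-1$, set
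\[
 \rho(u)=\operatorname{arcosh}(1+u),\qquad
 E_t(u)=t^{-1/2}e^{-\rho(u)^2/(4t)}.
\]
The function $\rho^2$ is holomorphic on $\C\setminus(-\infty,-2]$.
Since $\partial_u=(\sinh\rho)^{-1}\partial_\rho$, the classical formulas
for the hyperbolic heat kernel~\cite{DM,GN} take the form
\begin{equation}\label{app:hyperbolic}
 p_t(u)=C_ne^{-(n-1)^2t/4}\times
 \begin{cases}
 (-1)^kE_t^{(k)}(u),&n=2k+1,\\[2pt]
 \displaystyle(-1)^k\int_0^\infty E_t^{(k)}(u+b)\,b^{-1/2}\,db,&n=2k,
 \end{cases}
\end{equation}
with constants $C_n>0$. For large $|u|$ off the negative axis, we have
$\re\rho\ge\log|1+u|$ and $|\im\rho|\le\pi$. Therefore, for some $R$,
\[
 |E_t(u)|\le Ce^{-(\log|u|)^2/8}
 \qquad(0<t\le1,\ |u|\ge R,\ |\arg u|<\pi).
\]
For each fixed $t>1$ the same bound holds with $8$ replaced by $8t$.
Cauchy's estimates give decay faster than every power of $|u|$ for the
derivatives of $E_t$, in each sector $|\arg u|\le\pi-\eta$.

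The map $u\mapsto u+b$ preserves $\C\setminus(-\infty,-2]$ for $b\ge0$.
Thus the integral in~\eqref{app:hyperbolic} converges locally uniformly on
this domain, which proves (K1). The same map preserves each of the above
sectors, and there $|u+b|\ge c_\eta(|u|+b)$. Hence, for every $N$,
\begin{equation}\label{app:decay}
 \sup_{0<t\le1}|p_t(u)|\le C_{N,\eta}|u|^{-N}
 \qquad(|u|\ge R_\eta,\ |\arg u|\le\pi-\eta).
\end{equation}

\paragraph{Continuation of the time integral.}
On radial functions, written in the variable $u=\sigma(x,y)$, the operator
$-\Delta$ of $X$ is $u(2-\kappa u)\partial_u^2+n(1-\kappa u)\partial_u$.
Off the diagonal, $p_t$ and its derivatives tend to zero as $t\to0$.
Integrating the heat equation over $0<t\le1$ therefore gives
\begin{equation}\label{app:ODE}
 u(2-\kappa u)F''+n(1-\kappa u)F'=p_1(u)
\end{equation}
for real $u>0$, with $u<2$ if $\kappa=1$.

If $\kappa\le0$, the leading coefficient has no zero on the simply
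connected domain $\C\setminus(-\infty,0]$, and $p_1$ is holomorphic there.
So the solution $F$ of~\eqref{app:ODE} extends holomorphically to that
domain.

If $\kappa=1$, equation~\eqref{app:ODE} reads
\[
 \bigl((u(2-u))^{n/2}F'\bigr)'=(u(2-u))^{n/2-1}p_1(u).
\]
The radial function defined by $F$ is smooth at the antipodal point.
Hence $(u(2-u))^{n/2}F'\to0$ as $u\uparrow2$. Integrating from $u$ to $2$
and substituting $u_b=2-b(2-u)$ gives
\[
 F'(u)=-u^{-n/2}\int_0^1b^{n/2-1}u_b^{\,n/2-1}p_1(u_b)\,db.
\]
The domain $\C\setminus(-\infty,0]$ is star-shaped about $2$, so the right
side is holomorphic there. This extends $F$ in the spherical case.

In all three cases, $p_t$ is positive at real points of $X\times X$, and
$p_t(0)\sim(4\pi t)^{-n/2}$ as $t\to0$. Fatou's lemma gives
\[
 \liminf_{u\downarrow0}F(u)\ge\int_0^1p_t(0)\,dt=+\infty.
\]
This proves (K2).

Finally, the integral $\int_0^1p_t(u)\,dt$ converges locally uniformly on
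$\re u>0$ when $\kappa=0$. By~\eqref{app:decay}, it also does so on
$\{|u|>R_\eta,\ |\arg u|<\pi-\eta\}$ when $\kappa=-1$. Both sets are
connected and contain a ray of the positive axis, so the integral equals
the continuation of $F$ on them. The Gaussian formula and
\eqref{app:decay} now give (K3).

\end{document}
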